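\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hyponormal pairs of subnormals need not lift]{A short proof that
hyponormal pairs of commuting subnormal operators need not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto and Yoon proved that a jointly hyponormal pair of commuting subnormal
operators can fail to have a commuting normal extension, thereby disproving a
conjecture of Curto, Muhly and Xia. We give a short elementary proof. Our pair
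consists of two copies of one weighted shift, joined at their initial vector;
its product is zero and its sum is not subnormal. We also derive all three
families of Curto and Yoon from a single criterion.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, operators are bounded and act on a complex Hilbert space
$\mathcal{H}$, and $[A,B]:=AB-BA$. An operator is \emph{subnormal} if it
extends to a normal operator on a larger space. A pair $\bT\equiv(T_1,T_2)$ is
(jointly) \emph{subnormal} if $T_1$ and $T_2$ extend to commuting normal
operators on one larger space, and (jointly) \emph{hyponormal} \cite{Ath,CMX} if
\[
[\bT^*,\bT]:=\begin{pmatrix}[T_1^*,T_1]&[T_2^*,T_1]\\
{}[T_1^*,T_2]&[T_2^*,T_2]\end{pmatrix}\geq 0 .
\]
Evaluated at $x\oplus y$, this condition reads
\begin{equation}\label{hypo}
\|T_1^*x+T_2^*y\|^2\leq\|T_1x\|^2+\|T_2y\|^2
+2\operatorname{Re}\langle T_1y,T_2x\rangle\qquad(x,y\in\mathcal{H}).
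\end{equation}

Every subnormal pair is commuting, is hyponormal, and has subnormal components.
Abrahamse \cite{Abr} and Lubin \cite{Lub} found commuting subnormal operators
that do not form a subnormal pair. In 1988 Curto, Muhly and Xia proposed that
hyponormality is the only missing condition.

\begin{conjecture}[\cite{CMX}]\label{conj}
Every hyponormal pair of commuting subnormal operators is subnormal.
\end{conjecture}

Curto and Yoon \cite{CuYo} disproved this with three families of $2$-variable
weighted shifts, the third of which includes an example found independently by
Dritschel and McCullough. A further family, which also separates the degrees of
$k$-hyponormality, appears in \cite{CLY1}. In these papers hyponormality is
checked with the Six-point Test of \cite{Cur} or its moment form. Subnormality
is ruled out through the $2$-variable Berger Theorem, combined with either a
$4\times4$ determinant or a backward extension theorem for measures.

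In Section~\ref{main} we disprove Conjecture~\ref{conj} without any of these
tools (Theorem~\ref{mainthm}). Our operators commute because their products
vanish. Hyponormality comes from the inequality $|u+v|^2\leq2|u|^2+2|v|^2$, and
the failure of subnormality is read off from three norms. The only outside fact
needed is that a sum of two commuting normal operators is normal (by Fuglede's
Theorem).

The shape of the pair is due to Lubin \cite[Section 2]{Lub}, who joined two
unweighted shifts at their initial vector. Aouichaoui, Stochel and Stochel
\cite[Section 4]{AoSS} recently studied the version in which the first weight
of each shift is allowed to vary. Neither construction contains a
counterexample to Conjecture~\ref{conj} (see Remark~\ref{why}). What we add is
the observation that a suitable choice of the later weights makes the pair
hyponormal without making it subnormal. The argument in
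Proposition~\ref{notsub} is the familiar one behind Stampfli's theorem on
subnormal shifts with two equal weights \cite[Theorem 6]{Sta}.

The examples in \cite{CuYo} have the additional feature of being $2$-variable
weighted shifts with positive weights. In Section~\ref{shifts} we perturb our
pair into one of that kind, and we recover the three families of \cite{CuYo}.
The remaining preliminaries are needed only there.

Let $\{e_\bk\}$ be the standard basis of $\ell^2(\mathbb{Z}_+^2)$, and let
$\ep_1:=(1,0)$ and $\ep_2:=(0,1)$. A commuting $2$-variable weighted shift with
positive weights is a pair of the form
\[
T_ie_\bk=\sqrt{\gamma_{\bk+\ep_i}/\gamma_\bk}\;e_{\bk+\ep_i}\qquad(i=1,2),
\]
where the \emph{moments} $\gamma_\bk\equiv\gamma_{k_1k_2}$ are positive and
$\gamma_\bz=1$. The moments of a unilateral weighted shift $W$ are
$\gamma_n:=\|W^ne_0\|^2$.

\begin{theorem}[Berger's Theorem; {\cite[III.8.16]{Con}}, \cite{JeLu}]
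\label{berger}
A unilateral weighted shift is subnormal if and only if
$\gamma_n=\int s^n\,d\mu$ $(n\geq0)$ for some compactly supported probability
measure $\mu$ on $\mathbb{R}_+$. A commuting $2$-variable weighted shift is
subnormal if and only if $\gamma_\bk=\int s^{k_1}t^{k_2}\,d\mu$
$(\bk\in\mathbb{Z}_+^2)$ for some compactly supported probability measure $\mu$
on $\mathbb{R}_+^2$. In both cases $\mu$ is called the Berger measure.
\end{theorem}

\section{The Counterexample}\label{main}

\textbf{Construction of the pair.} For $n\geq0$ define $w_n>0$ by
\[
w_n^2:=\frac{4+6^{n+1}}{4+6^n}=6-\frac{20}{4+6^n}.
\]
This sequence is bounded and increasing, with
\[
w_0^2=2,\qquad w_1^2=4,\qquad w_2^2=\tfrac{11}{2}.
\]
Let $\{e_n\}$ be the standard basis of $\ell^2(\mathbb{Z})$, and set
\begin{equation}\label{pair}
T_1e_n:=w_ne_{n+1},\qquad T_2e_{-n}:=w_ne_{-n-1}\qquad(n\geq0),
\end{equation}
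with $T_1e_{-n}:=0$ and $T_2e_n:=0$ for $n\geq1$. Thus $T_1$ follows the arrows
pointing right in the diagram below, and $T_2$ follows those pointing left:
\[
\cdots\xleftarrow{\ w_2\ }e_{-2}\xleftarrow{\ w_1\ }e_{-1}\xleftarrow{\ w_0\ }
e_0\xrightarrow{\ w_0\ }e_1\xrightarrow{\ w_1\ }e_2\xrightarrow{\ w_2\ }\cdots .
\]
The ranges of $T_1$ and $T_2$ are orthogonal, and $T_1T_2=T_2T_1=0$.

\begin{proposition}\label{each}
$T_1$ and $T_2$ are subnormal.
\end{proposition}

\begin{proof}
Each is unitarily equivalent to $W\oplus0$, where $W$ is the unilateral shift
with weights $w_0,w_1,\ldots$. Let $U$ be the unweighted bilateral shift. The
normal operator $U\oplus\sqrt6\,U$ sends $f_n:=2e_n\oplus6^{n/2}e_n$ to
$f_{n+1}$. The vectors $f_n$ are orthogonal and $\|f_n\|^2=4+6^n$, so the
restriction of this operator to the closed span of $f_0,f_1,\ldots$ is
unitarily equivalent to $W$.
\end{proof}

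\begin{proposition}\label{ishypo}
The pair $(T_1,T_2)$ is hyponormal.
\end{proposition}

\begin{proof}
Let $x,y\in\ell^2(\mathbb{Z})$ and put $c_n:=|x_n|^2+|y_{-n}|^2$. The vectors
$T_1^*x$ and $T_2^*y$ overlap only in the coordinate $e_0$. Since
$|x_1+y_{-1}|^2\leq2c_1$, $2w_0^2=w_1^2$ and $w_{n-1}\leq w_n$, we have
\begin{align*}
\|T_1^*x+T_2^*y\|^2&=w_0^2\,|x_1+y_{-1}|^2+\sum_{n\geq2}w_{n-1}^2c_n\\
&\leq\sum_{n\geq1}w_n^2c_n\leq\|T_1x\|^2+\|T_2y\|^2 .
\end{align*}
This is \eqref{hypo}, because $\langle T_1y,T_2x\rangle=0$.
\end{proof}

\begin{proposition}\label{notsub}
The operator $S:=T_1+T_2$ is not subnormal.
\end{proposition}

\begin{proof}
For $n\geq1$ we have $S^ne_0=w_0\cdots w_{n-1}(e_n+e_{-n})$, so
\[
\|Se_0\|^2=4,\qquad\|S^2e_0\|^2=16,\qquad\|S^3e_0\|^2=88 .
\]
Suppose that $N$ is a normal extension of $S$, and let $A:=N^*N$. Then
$\langle A^ne_0,e_0\rangle=\|S^ne_0\|^2$, and therefore
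\[
\|Ae_0-4e_0\|^2=16-8\cdot4+16=0 .
\]
Hence $Ae_0=4e_0$, which gives $88=\langle A^3e_0,e_0\rangle=64$, a
contradiction.
\end{proof}

If $(N_1,N_2)$ were a commuting normal extension of $(T_1,T_2)$, then $N_1+N_2$
would be a normal extension of $S$. We have thus disproved
Conjecture~\ref{conj}.

\begin{theorem}\label{mainthm}
The pair $\bT\equiv(T_1,T_2)$ given by \eqref{pair} has the following
properties:
\begin{enumerate}
\item[(i)] $T_1T_2=T_2T_1$;
\item[(ii)] $T_1$ and $T_2$ are subnormal;
\item[(iii)] $\bT$ is hyponormal;
\item[(iv)] $\bT$ is not subnormal; indeed, $T_1+T_2$ is not subnormal.
\end{enumerate}
\end{theorem}

\begin{remark}\label{why}
The same proof works for any subnormal shift $W$ with $2w_0^2=w_1^2<w_2^2$.
The last inequality is what the earlier zero-product examples lack. In
\cite{AoSS} the two shifts have weights $\sqrt{q_i},1,1,\ldots$ with
$0<q_i\leq1$; Lubin's pair is the case $q_1=q_2=1$. If such a pair is
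hyponormal, then \eqref{hypo} with $x=\sqrt{q_1}\,e_1$ and
$y=\sqrt{q_2}\,e_{-1}$ gives $q_1+q_2\leq1$, and the pair is subnormal by
\cite[Proposition 4.1]{AoSS}.
\end{remark}

\section{Counterexamples with Positive Weights}\label{shifts}

Let $\rho$ be a finite, positive, compactly supported measure on
$\mathbb{R}_+^2$ with $\rho(st>0)>0$. We write $\bT_\rho\equiv(T_1,T_2)$ for
the commuting $2$-variable weighted shift with moments
\[
\gamma_\bz:=1,\qquad
\gamma_\bk:=\int s^{k_1}t^{k_2}\,d\rho(s,t)\quad(\bk\neq\bz).
\]
Its weights are positive and bounded. The total mass of $\rho$ may exceed $1$.

In the next result, part (iii) rests on the moment form of the Six-point Test
(\cite{Cur}, \cite[Theorem 2.4]{CLY1}), which we reprove. Tests for
subnormality by the positivity of an explicit measure, in the spirit of (i),
appear in \cite{CuYo} and \cite{CLY2}.

\begin{proposition}\label{crit}
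With $\rho$ as above, the following statements hold.
\begin{enumerate}
\item[(i)] $\bT_\rho$ is subnormal if and only if $\rho(s+t>0)\leq1$.
\item[(ii)] $T_1$ is subnormal if and only if $\rho(s>0)\leq1$, and $T_2$ is
subnormal if and only if $\rho(t>0)\leq1$.
\item[(iii)] $\bT_\rho$ is hyponormal if and only if
\[
H:=\begin{pmatrix}\gamma_{20}-\gamma_{10}^2&\gamma_{11}-\gamma_{10}\gamma_{01}\\
\gamma_{11}-\gamma_{10}\gamma_{01}&\gamma_{02}-\gamma_{01}^2\end{pmatrix}\geq0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\rho(s+t>0)\leq1$, we can change the mass of $\rho$ at the origin to
obtain a probability measure, and Theorem~\ref{berger} applies. Conversely, let
$\mu$ be a Berger measure for $\bT_\rho$. Then $(s+t)\,d\mu$ and $(s+t)\,d\rho$
have the same moments, so they coincide by the Weierstrass Theorem. Hence
$\rho(s+t>0)=\mu(s+t>0)\leq1$.

(ii) $T_1$ is the direct sum of its restrictions to the rows $k_2=j$. For
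$j\geq1$, the $s$-marginal of $t^j\,d\rho/\gamma_{0j}$ is a Berger measure for
row $j$. The argument in (i), applied to the $s$-marginal of $\rho$, shows that
row $0$ is subnormal if and only if $\rho(s>0)\leq1$. The case of $T_2$ is
symmetric.

(iii) Let $u_\bk:=\sqrt{\gamma_\bk}\,e_\bk$, so that $T_iu_\bk=u_{\bk+\ep_i}$.
The operator $[T_j^*,T_i]$ sends $u_{\bk+\ep_j}$ to a multiple of
$u_{\bk+\ep_i}$. Thus the mutually orthogonal planes
$\mathbb{C}u_{\bk+\ep_1}\oplus\mathbb{C}u_{\bk+\ep_2}$ reduce
$[\bT_\rho^*,\bT_\rho]$. On their orthogonal complement,
$\ker T_1^*\oplus\ker T_2^*$, this operator agrees with
$T_1^*T_1\oplus T_2^*T_2\geq0$. On the plane indexed by $\bk$, its quadratic
form has entries
\[
\langle[T_j^*,T_i]u_{\bk+\ep_j},u_{\bk+\ep_i}\rangle
=\gamma_{\bk+\ep_i+\ep_j}-\frac{\gamma_{\bk+\ep_i}\gamma_{\bk+\ep_j}}{\gamma_\bk}
\qquad(i,j=1,2).
\]
For $\bk\neq\bz$ this matrix is $\gamma_\bk$ times the covariance matrix of
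$(s,t)$ under the probability measure $s^{k_1}t^{k_2}\,d\rho/\gamma_\bk$, so it
is positive semi-definite. For $\bk=\bz$ it is $H$.
\end{proof}

Write $\delta_p$ for the unit mass at $p$. The shift $W$ of Section~\ref{main}
has Berger measure $\sigma:=\frac45\delta_1+\frac15\delta_6$, and the moments
$\|T_1^{k_1}T_2^{k_2}e_0\|^2$ $(\bk\neq\bz)$ of the pair \eqref{pair} are those
of $\sigma\times\delta_0+\delta_0\times\sigma$. One more atom makes all the
weights positive.

\begin{theorem}\label{positive}
For $0<\theta<1$ let
\[
\rho:=(1-\theta)(\sigma\times\delta_0+\delta_0\times\sigma)+\theta\,\delta_{(1,1)} .
\]
Then the commuting $2$-variable weighted shift $\bT_\rho$ has subnormal
components, is hyponormal, and is not subnormal.
\end{theorem}

\begin{proof}
We have $\rho(s>0)=\rho(t>0)=1$ and $\rho(s+t>0)=2-\theta>1$. Also
$\gamma_{10}=\gamma_{01}=2-\theta$, $\gamma_{20}=\gamma_{02}=8-7\theta$ and
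$\gamma_{11}=\theta$, so $H$ has eigenvalues $8(1-\theta)$ and
$2\theta(1-\theta)$. Now apply Proposition~\ref{crit}.
\end{proof}

Each of the three families of Curto and Yoon also has the form $\bT_\rho$, so
Proposition~\ref{crit} settles all of them. We cite \cite{CuYo} by the
numbering of its arXiv version.

\begin{example}[The first family]
Take two subnormal shifts with strictly increasing weights $\{\xi_n\}$,
$\{\eta_n\}$ and Berger measures $\nu$, $\omega$. Let $\rho:=c\,\nu\times\omega$
with $c>0$; this is the shift of \cite[Section 2]{CuYo} with $a^2=c\xi_0^2$. Put
\[
p:=\nu(s>0),\quad q:=\omega(t>0),\quad
P:=\xi_0^2/\xi_1^2,\quad Q:=\eta_0^2/\eta_1^2 .
\]
The three masses in Proposition~\ref{crit} are $cp$, $cq$ and $c(p+q-pq)$.
Moreover $H=c\,(D-(c-1)vv^{T})$, where
\[
v:=(\xi_0^2,\eta_0^2)^{T},\qquad
D:=\operatorname{diag}\bigl(\xi_0^2(\xi_1^2-\xi_0^2),\,
\eta_0^2(\eta_1^2-\eta_0^2)\bigr).
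\]
So $H\geq0$ if and only if $(c-1)\bigl(\frac{P}{1-P}+\frac{Q}{1-Q}\bigr)\leq1$.
Therefore $\bT_\rho$ is a counterexample to Conjecture~\ref{conj} exactly when
\begin{equation}\label{range}
\frac1{p+q-pq}<c\leq\min\Bigl\{\frac1p,\ \frac1q,\ \frac{1-PQ}{P+Q-2PQ}\Bigr\}.
\end{equation}
The Cauchy--Schwarz inequality gives $p\geq P$ and $q\geq Q$, whence
\[
\frac1{p+q-pq}\leq\frac1{P+Q-PQ}<\frac{1-PQ}{P+Q-2PQ};
\]
the last step is equivalent to $PQ(1-P)(1-Q)>0$. Thus \eqref{range} has
solutions whenever $\nu$ and $\omega$ both have an atom at $0$. It includes the
examples of \cite[Theorem 2.3]{CuYo}, in which the components are subnormal and
$(P+Q-PQ)^{-1}<c\leq(1-PQ)/(P+Q-2PQ)$.
\end{example}

\begin{example}[The second family]
Let $0<a,x,y<1$ with $ay<x$. The shift of \cite[Theorem 3.13]{CuYo} has moments
$\gamma_{i0}=x^2$, $\gamma_{0j}=y^2$ and $\gamma_{ij}=a^2y^2$ $(i,j\geq1)$, so
it corresponds to
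\[
\rho:=a^2y^2\,\delta_{(1,1)}+(x^2-a^2y^2)\,\delta_{(1,0)}
+(1-a^2)y^2\,\delta_{(0,1)} .
\]
The three masses are $x^2$, $y^2$ and $x^2+(1-a^2)y^2$. The diagonal of $H$ is
positive, and $\det H=x^2y^2(1-x^2)(1-y^2)-y^4(x^2-a^2)^2$. Hence we have a
counterexample exactly when
\[
\frac{1-x^2}{1-a^2}<y^2\leq\frac{x^2(1-x^2)}{x^2-2a^2x^2+a^4},
\]
and this range is nonempty if and only if $x>a$.
\end{example}

\begin{example}[The third family]
Let $\nu$ be a probability measure on $(0,1]$, not a point mass, with
$s^{-2}\in L^1(\nu)$. Put $d\lambda:=s^{-1}d\nu$ and
$\xi_e:=\lambda((0,1])^{-1/2}\leq1$. As in \cite[Theorem 4.3]{CuYo}, assume
that $a,b>0$ satisfy
\[
b\leq\xi_e^2,\qquad a^2\xi_e^2\int s^{-2}\,d\nu\leq1,\qquad 2a^2=\xi_e^2+b^2 .
\]
For $i,j\geq1$, the shift considered there has moments
\[
\gamma_{i0}=\gamma_{0i}=a^2\xi_e^2\int s^{i-1}\,d\lambda,\qquad
\gamma_{ij}=a^2b^2\int s^i\,d\lambda\int t^j\,d\lambda .
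\]
It therefore corresponds to
\[
\rho:=a^2b^2\,\lambda\times\lambda+\tau\times\delta_0+\delta_0\times\tau,
\qquad d\tau:=a^2\Bigl(\frac{\xi_e^2}{s}-\frac{b^2}{\xi_e^2}\Bigr)d\lambda,
\]
where $\tau\geq0$ because $b\leq\xi_e^2$. The components are subnormal, since
$\rho(s>0)=\rho(t>0)=a^2\xi_e^2\int s^{-2}\,d\nu\leq1$. The pair is hyponormal,
since $H$ has eigenvalues $a^2(\xi_e^2-b^2)\geq0$ and
$a^2(\xi_e^2+b^2-2a^2)=0$. Finally, $\int(s+t)\,d\rho=2a^2$ and
$\int(s+t)^2\,d\rho=4a^4$. As $s+t$ is not constant $\lambda\times\lambda$-a.e.,
the Cauchy--Schwarz inequality on $\{s+t>0\}$ is strict and gives
$\rho(s+t>0)>1$. So the pair is not subnormal. The choice $d\nu=3s^2\,ds$,
$a^2=\frac12$, $b^2=\frac13$ is the example of Dritschel and McCullough
\cite[Corollary 4.4]{CuYo}.
\end{example}

\end{document}
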